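\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\Bol}{\operatorname{Bol}}
\newcommand{\BD}{\operatorname{BD}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\Map}{\mathsf M}
\newcommand{\sD}{\mathsf D}
\newcommand{\sDUU}{\mathsf{DUU}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ul}{\underline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Triangulations of polygons and the Brownian disk]{Triangulations of polygons and the Brownian disk:\\ a short proof}
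\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albenque, Holden and Sun showed that critical Boltzmann triangulations of polygons, of type I, II or III, converge to the free Brownian disk in the Gromov--Hausdorff--Prokhorov--uniform topology. We give a short proof. It uses the distance along paths that may touch the boundary on their left only. Slitting the boundary vertices where this distance jumps encodes a type I triangulation of the $p$-gon by $2p$ independent Galton--Watson trees with centered labels. A Jordan curve argument shows that, with high probability, the label of a typical vertex equals its graph distance to a marked vertex. Types II and III follow by a law of large numbers.
\end{abstract}
\maketitle

\section{Introduction}

Large random planar maps have metric scaling limits that depend on little besides their topology. For the sphere the limit is the Brownian map, by the theorems of Le Gall \cite{LG} and Miermont \cite{Mi13}. Le Gall's theorem covers general triangulations, and Addario-Berry and Albenque \cite{ABA} treated simple ones. For the disk the limit is the Brownian disk of Bettinelli and Miermont \cite{BM}, who considered bipartite maps whose boundary may touch itself.

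A simple boundary is awkward for the usual encodings by labeled trees, because it imposes a global constraint on the labels. For quadrangulations, Gwynne and Miller \cite{GM19} and Bettinelli, Curien, Fredes and Sep\'ulveda \cite{BCFS} get around this by comparison with an unconstrained boundary. For triangulations the convergence is due to Albenque, Holden and Sun \cite{AHS}, and it is an input to later work such as \cite{HS}. Here we give a different and much shorter proof of their theorem.

\subsection{Main results}
A \emph{triangulation of the $p$-gon} is a rooted planar map whose root face is bounded by a simple cycle of length $p$ and whose other faces have degree $3$. Every such map is of \emph{type I}. It is of \emph{type II} if it has no loops, and of \emph{type III} if it has neither loops nor multiple edges. Let $n(M)$ be the number of vertices of $M$ off the boundary. Put
\[
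(\rho_\I,\rho_\II,\rho_\III)=\Big(\frac1{12\sqrt3},\frac2{27},\frac{27}{256}\Big),
\qquad (c_\I,c_\II,c_\III)=\Big(\frac34,\frac32,3\Big).
\]
The Boltzmann law $\Bol_i(p)$ gives each type $i$ triangulation $M$ of the $p$-gon a probability proportional to $\rho_i^{n(M)}$.

\begin{theorem}[\cite{AHS}]\label{thm:main}
Let $i\in\{\I,\II,\III\}$, and for $p\ge3$ let $\Map_p$ have law $\Bol_i(p)$. Form $\cM_p$ by giving each edge length $\sqrt{3/(2p)}$, giving each vertex mass $c_ip^{-2}$, and running through the boundary at constant speed in unit time. As $p\to\infty$, $\cM_p$ converges in law to the free Brownian disk $\BD_1$ of perimeter $1$ in the Gromov--Hausdorff--Prokhorov--uniform (GHPU) topology.
\end{theorem}

The boundary vertices have total mass $O(1/p)$, so it does not matter whether they are counted.

We start with type I and mark an inner vertex $v^\star$. We measure the distance to $v^\star$ along paths that never have the root face on their right. Around a boundary vertex, this distance depends on the starting edge and increases by unit jumps. In Section~\ref{sec:bij} we slit the boundary vertices at the jumps. The result is a triangulation with a general boundary, constrained only through the sequence of distances along that boundary. Its Bouttier--Di~Francesco--Guitter (BDG) mobile consists of $2p$ independent trees attached to a simple random walk bridge. A standard invariance principle gives their scaling limit (Section~\ref{sec:process}).

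The main difficulty is to rule out shortcuts along the boundary, and we do this in Section~\ref{sec:dist}. A path through inner vertices that is shortest for the one-sided distance \emph{in both directions} is a true geodesic, because any detour from it touches the boundary on one side only. The encoding provides a path that is shortest in one direction, from a uniform vertex to $v^\star$. The other direction comes from exchanging these two vertices. Le Gall's re-rooting argument then identifies the limit (Section~\ref{sec:typeI}). Types II and III are found inside type I as isometric subspaces (Section~\ref{sec:types}).

\subsection{Relation to earlier work}
Apart from textbook facts, we use four published results, each stated where it is needed: the BDG bijection \cite{BDG}, the invariance principle for labeled Galton--Watson forests \cite{Mi08}, the re-rooting identity for the Brownian disk \cite{BM}, and the law of the minimum of the Brownian snake \cite{LGW}. We use no statement from \cite{AHS}.

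The proof in \cite{AHS} begins with type III and the Poulalhon--Schaeffer bijection, whose labels only approximate distances. It needs the label convergence of \cite{ABA}, a case analysis of shortcuts, and an enumerative bound on short separating cycles. It handles the boundary by peeling to a random perimeter and then coupling different perimeters, and it reaches the other types through tail bounds on diameters. None of these steps is needed here.

Several of our ideas have precedents. The re-rooting argument and the use of mobiles for the scaling limit of triangulations are from \cite{LG}. Directed distances appear in \cite{BDG} for Eulerian maps. Bernardi and Fusy \cite{BF} encode triangulations with simple boundaries by trees, using canonical orientations, and recover a formula of Krikun \cite{Kr}. Their construction and that formula suggested our bijection, although we have not tried to identify the two encodings. Cutting a competing path into excursions away from a leftmost path is a device of \cite{ABA,AHS}. Lemma~\ref{lem:record} is a known property of the Brownian disk (see \cite[Lemma~19]{BM}), which we reprove. The core decompositions go back to Tutte \cite{Tu}. They are used to transfer scaling limits in \cite{ABW,AHS}; see also \cite{St}. To our knowledge, Proposition~\ref{prop:open}, Lemma~\ref{lem:uncross} and Proposition~\ref{prop:exact} are new.

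\section{Preliminaries}\label{sec:pre}

\subsection{Basic notation}
A \emph{dart} is an oriented edge, and $\bar h$ is the reverse of the dart $h$. We write $\sigma h$ for the next dart counterclockwise around the tail of $h$. The corner $(h,\sigma h)$ lies in the face to the left of $h$. We always read the contour of a face with the face on the left, so that consecutive darts $h,h'$ of a contour satisfy $\sigma h'=\bar h$.

A dart is \emph{outer} if the root face is on its left. We root maps at an outer dart and orient the boundary accordingly. By reflection symmetry, this convention does not affect Theorem~\ref{thm:main}. A vertex, face or corner is \emph{inner} if it does not belong to the root face or its contour. The graph distance in $M$ is $d_M$.

We allow $p=1$ and $p=2$, and regard a single edge as the triangulation of the $2$-gon with no inner vertex. By Euler's formula, a triangulation $M$ of the $p$-gon has $3n(M)+2p-3$ edges. ``With high probability'' means with probability tending to $1$ as $p\to\infty$.

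\subsection{GHPU topology}\label{sub:GHPU}
Consider two compact metric spaces, each with a finite measure and a curve indexed by $[0,1]$. Embed them isometrically in a common space. Add the Hausdorff distance between the spaces, the Prokhorov distance between the measures, and the uniform distance between the curves. The infimum of this sum over all embeddings is the \emph{GHPU distance} \cite{GM17}. A map is viewed as a metric graph.

We use the standard way of producing embeddings. Suppose that a relation between $(X,d)$ and $(X',d')$ satisfies $|d(x,y)-d'(x',y')|\le2\eps$ for all related pairs $(x,x')$ and $(y,y')$. Then there is a common space in which related points are within distance $\eps$.

\subsection{Brownian disk}\label{sub:BD}
We recall the definition from \cite{BM}, with time rescaled to $[0,1]$. Let $B$ be a standard Brownian motion and $\cA$ its hitting time of $-1$. For $s,y\in[0,1]$ set
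\[
C_s=B_{\cA s},\qquad \ul C_s=\min_{[0,s]}C,\qquad H_s=C_s-\ul C_s,\qquad T_y=\inf\{s:C_s=-y\}.
\]
The zeros of $H$ are called \emph{boundary times}. Given $B$, let $\Lambda^0$ be the continuous centered Gaussian process with covariance $\min_{[s,t]}H$ for $s\le t$. Let $b$ be an independent standard Brownian bridge on $[0,1]$, and put
\[
\Lambda_s=\Lambda^0_s+\sqrt3\,b_{-\ul C_s}.
\]
For a function $f$ on $[0,1]$, let $\ul f_{s,t}$ be its minimum on $[s,t]$ if $s\le t$, and on $[s,1]\cup[0,t]$ otherwise. Define
\[
d_f(s,t)=f(s)+f(t)-2\max\{\ul f_{s,t},\ul f_{t,s}\}.
\]
Let $D^*$ be the largest pseudo-metric on $[0,1]$ such that $D^*\le d_\Lambda$ and
\begin{equation}\label{eq:glue}
D^*(s,t)=0\quad\text{whenever $s\le t$ and $C_s=C_t=\min_{[s,t]}C$.}
\end{equation}
It is continuous, since $D^*\le d_\Lambda$. Let $\pi$ be the projection onto the metric space $[0,1]/\{D^*=0\}$. Equip this space with $\cA$ times the image of Lebesgue measure, and with the curve $y\mapsto\pi(T_y)$. This is the \emph{free pointed Brownian disk} $\BD_1^\star$. Its measure has full support because $\pi$ is continuous and onto. We have $\E[\cA^{-1}]=1$, and biasing by $\cA^{-1}$ gives the \emph{free Brownian disk} $\BD_1$.

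We need two facts about these objects. The first is the re-rooting identity \cite[Corollary~21]{BM}, integrated over the area. If $U,V$ are independent, uniform on $[0,1]$, and independent of $(B,\Lambda)$, then
\begin{equation}\label{eq:reroot}
D^*(U,V)\overset{d}{=}\Lambda_U-\min\Lambda .
\end{equation}
For the second, index each excursion interval of $H$ by the value $z$ that $-\ul C$ takes on it, and let $-m_z$ be the minimum of $\Lambda^0$ on it. Then
\begin{equation}\label{eq:poisson}
\text{the points $(z,m_z)$ form a Poisson process of intensity $dz\otimes6r^{-3}dr$ on $[0,1]\times(0,\infty)$.}
\end{equation}
Indeed, the labeled excursions form a Poisson process of intensity $2\,dz\otimes\mathbb N_0$, where $\mathbb N_0$ is the excursion measure of the Brownian snake. Under $\mathbb N_0$, the event that the minimal label is below $-r$ has mass $3/(2r^2)$ \cite[Lemma~2.1]{LGW}.

\section{A bijection for type I triangulations of polygons}\label{sec:bij}

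In this section $p\ge1$, and $M$ is a type I triangulation of the $p$-gon with a marked inner vertex $v^\star$.

\subsection{A one-sided distance}\label{sub:oneside}
We move between darts in two ways:
\begin{itemize}
\item a \emph{step} $h\to\bar h$ costs $1$ and is always allowed;
\item a \emph{turn} $h\to\sigma h$ costs $0$ and is allowed unless $h$ is outer.
\end{itemize}
At an intermediate vertex of a path, turning from the reversed incoming dart to the outgoing dart sweeps the corners on the right of the path. So a path can be followed by allowed moves, at a cost equal to its length, whenever all these corners are inner.

Alternating turns and steps takes us around any inner face, through all its darts and their reverses. The inner faces tile a disk, so every dart can be reached from every other. Let the \emph{label} $\ell(h)$ be the least cost of going from $h$ to a dart with tail $v^\star$. Then
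\begin{equation}\label{eq:feasible}
|\ell(h)-\ell(\bar h)|\le1\quad\text{for all }h,\qquad \ell(h)\le\ell(\sigma h)\quad\text{if $h$ is not outer}.
\end{equation}
In particular $\ell$ is constant around each inner vertex. An inner corner $(h,\sigma h)$ with $\ell(h)<\ell(\sigma h)$ is a \emph{jump}. Jumps occur only at boundary vertices.

\begin{lemma}\label{lem:jump}
If $h$ is outer, then $\ell(\bar h)=\ell(h)-1$. If $h_1,h_2,h_3$ is the contour of an inner face, $(h_1,\sigma h_1)$ is a jump, and $l=\ell(h_1)$, then
\[
\ell(\bar h_1)=\ell(h_2)=l-1,\qquad \ell(\bar h_2)=\ell(h_3)=l,\qquad \ell(\bar h_3)=l+1 .
\]
In particular, the other two corners of this face are not jumps.
\end{lemma}
\begin{proof}
An optimal sequence of moves from $h$ cannot begin with a turn, and neither can one from $h_1$. Hence $\ell(\bar h)=\ell(h)-1$ and $\ell(\bar h_1)=l-1$. Since $\sigma h_1=\bar h_3$, $\sigma h_3=\bar h_2$ and $\sigma h_2=\bar h_1$, we get from \eqref{eq:feasible} that
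\[
l+1\le\ell(\bar h_3)\le\ell(h_3)+1\le\ell(\bar h_2)+1\le\ell(h_2)+2\le\ell(\bar h_1)+2=l+1 .
\]
So equality holds throughout.
\end{proof}

\subsection{Opening the boundary}
List the darts at a boundary vertex counterclockwise, ending with the outer one. Their labels are nondecreasing, and the jumps cut the list into runs of constant label. Split the vertex into \emph{copies}, one for each run, so that each jump corner opens onto the root face. Doing this at all boundary vertices gives the \emph{opening} $G$ of $(M,v^\star)$. It has the same darts and the same root dart as $M$. By Lemma~\ref{lem:jump}, different jumps lie in different triangles. So each cut merges the root face with a different face, and $G$ is a connected planar map.

To describe the possible openings, consider a rooted map with a marked vertex $v^\star$, whose inner faces are triangles and whose boundary need not be simple. Label its vertices by their distance to $v^\star$. Call a dart \emph{descending} if the label decreases along it. Read the contour of the root face from the root dart, writing $\sD$ for a decrease of the label and $\mathsf U$ for an increase. Let $\cG_p$ be the set of such maps for which every dart of this contour changes the label, and
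\[
\text{the word is a concatenation of $p$ blocks $\sD$ and $p$ blocks $\sDUU$, starting with a block $\sD$.}
\]
The decomposition into blocks is unique. A \emph{block vertex} is a vertex at which a block starts. For example, the wheel with center $v^\star$ opens into a tree with $p$ legs of length two, whose word is $(\sD\,\sDUU)^p$.

\begin{proposition}\label{prop:open}
Opening is a bijection from the pairs $(M,v^\star)$ onto $\cG_p$. The label $\ell(h)$ is the distance in $G$ from the tail of $h$ to $v^\star$. The $2p$ block vertices of $G$ are distinct and are the copies of the boundary vertices of $M$. The other vertices of $G$ are the inner vertices of $M$, and the blocks $\sD$ are its outer darts.
\end{proposition}
\begin{proof}
Let $G$ be the opening of $(M,v^\star)$. The function $\ell$ is constant around each vertex of $G$, vanishes only at $v^\star$, and changes by at most $1$ along edges. Every other vertex has a dart along which $\ell$ decreases. For a copy, take the last dart of its run and use Lemma~\ref{lem:jump}. For an inner vertex of $M$, take the first step of an optimal sequence of moves. Hence $\ell=d_G(\cdot,v^\star)$.

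Now follow the root face of $G$. An outer dart of $M$ arrives at the first copy of a boundary vertex. From each copy but the last, the contour goes around an opened triangle to the next copy, and by Lemma~\ref{lem:jump} it reads $\sDUU$. From the last copy it leaves by the next outer dart of $M$, which reads $\sD$. There are $p$ blocks $\sD$. The total increment is zero, so there are also $p$ blocks $\sDUU$. Thus $G\in\cG_p$, and the block vertices are the copies.

Conversely, let $G\in\cG_p$. We first show that two blocks cannot start at the same vertex $w$. If they did, we could draw a simple closed curve through the root face and their two starting corners, meeting $G$ only at $w$. Both blocks begin with a descending dart, and these darts leave $w$ on opposite sides of the curve. But every vertex on the side not containing $v^\star$ is farther from $v^\star$ than $w$ is, a contradiction.

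For each block $\sDUU$, draw an arc in the root face from its first corner to its last corner. The arcs and the blocks $\sD$ form a simple cycle bounding the new root face. Contracting the arcs gives a triangulation $M$ of the $p$-gon, which we call the \emph{closure} of $G$. The vertex $v^\star$ has no descending dart, so it is not a block vertex and it is inner in $M$. Clearly the closure of an opening is the original map.

It remains to show that the opening of the closure $M$ is $G$. Let $\ell'(h)$ be the distance in $G$ from the tail of $h$ to $v^\star$. There are three kinds of darts $h$.
\begin{itemize}
\item If $h$ is a block $\sD$, then it is outer in $M$.
\item If $h$ starts a block $\sDUU$, then in $M$ the dart $\sigma h$ is the reverse of the last dart of the block, so $\ell'(\sigma h)=\ell'(h)+1$.
\item Otherwise $h$ is not outer in $M$, and $\sigma h$ is the same in $M$ as in $G$.
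\end{itemize}
So $\ell'$ satisfies \eqref{eq:feasible} in $M$, which gives $\ell'\le\ell$. Next, start from a dart with $\ell'>0$ and turn in $G$ until the first descending dart. All these turns start from darts of the third kind, so they are allowed moves in $M$. One step then lowers $\ell'$ by $1$, and by induction $\ell\le\ell'$. Hence $\ell=\ell'$. The jumps of $M$ are therefore the corners where the blocks $\sDUU$ were closed, and $M$ opens to $G$.
\end{proof}

Since $M$ is obtained from $G$ by identifying vertices, $d_M\le d_G$.

\subsection{Mobiles}\label{sub:mobile}
We recall the BDG bijection for arbitrary planar maps. Take a planar map with a marked vertex $v^\star$, labeled by distances to $v^\star$. Color the vertices other than $v^\star$ white, and put a black vertex in each face. For each descending dart, join its tail to the black vertex on its left. For each edge whose ends have the same label $k$, join the black vertices on its two sides by an edge with \emph{flag} $k$. The new edges form the \emph{mobile}.

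\begin{theorem}[{\cite[Sections~3 and~4]{BDG}}]\label{thm:BDG}
The mobile is a plane tree. Up to a common shift of labels and flags, every plane tree with white and black vertices is the mobile of a unique marked map, provided that its white vertices have only black neighbors and that the edges at each black vertex arise by the rules above from a cyclic sequence of integers with increments in $\{-1,0,1\}$. The shift is fixed by requiring the least white label to be $1$.

Along the counterclockwise contour of the mobile, the labels of the white corners decrease by at most $1$ at a time. The map has an edge from each white corner of label $l$ to its \emph{successor}, which is the next white corner of label $l-1$ in cyclic order, or $v^\star$ if $l=1$.
\end{theorem}

Apply this to $G\in\cG_p$. Each block contains exactly one descending dart, at its start. So removing the black vertex of the root face leaves $2p$ subtrees, whose roots are the block vertices. We order them as the blocks are ordered. The label increases by $1$ from one root to the next across a block $\sDUU$, and decreases by $1$ across a block $\sD$.

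Each subtree is built from the following local configurations. A triangle entered from a white vertex of label $l$ has labels $(l,l-1,l-1)$ or $(l,l-1,l)$. It continues with a single flagged edge, with flag $l-1$ or $l$. A triangle entered through an edge with flag $k$ has labels $(k,k,k)$, $(k,k,k-1)$ or $(k,k,k+1)$. It continues, respectively, with two edges with flag $k$, a white vertex of label $k$, or a white vertex of label $k+1$.

Thus a white vertex carries a sequence of binary trees whose leaves are white vertices. We call these leaves its \emph{children}. The label of a child minus that of its parent is $\xi+\xi'$, where $\xi\in\{-1,0\}$ is chosen freely for each binary tree and $\xi'\in\{0,1\}$ for each leaf. With this genealogy, the white vertices form a labeled plane forest $F$ with $2p$ trees. By Proposition~\ref{prop:open}, \emph{the roots of $F$ are the copies of the boundary vertices of $M$, and the other vertices of $F$ are the inner vertices of $M$ other than $v^\star$.}

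\subsection{The law of the forest}
Give weight $x$ to each non-root white vertex. Let $R$ and $S$ be the generating functions of the subtrees hanging below a white vertex and below a flagged edge. The description above gives
\begin{equation}\label{eq:RS}
R=\frac1{1-2S},\qquad S=S^2+2xR,\qquad\text{hence}\qquad x=\frac{R^{-1}-R^{-3}}8 .
\end{equation}
The last expression increases from $0$ to $\rho_\I$ as $R$ goes from $1$ to $\sqrt3$, so $R(\rho_\I)=\sqrt3$. Let $Z_p(x)=\sum_Mx^{n(M)}$, the sum being over type I triangulations of the $p$-gon. There are $\binom{2p-1}p$ possible words, and $F$ has $n(M)-1$ non-root vertices. Therefore
\begin{equation}\label{eq:Z}
Z_p'(x)=\binom{2p-1}{p}R(x)^{2p}\qquad\text{for }0\le x\le\rho_\I .
\end{equation}
Let $\Bol^\star(p)$ be the law that gives each pair $(M,v^\star)$ a probability proportional to $\rho_\I^{n(M)}$.

\begin{proposition}\label{prop:law}
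Under $\Bol^\star(p)$, the word is uniform. The trees of $F$, with labels taken relative to their roots, are i.i.d.\ and independent of the word. They are Galton--Watson trees with offspring generating function $(3-2z)^{-1/2}$, which has mean $1$ and variance $3$. Given the trees, the vectors of label increments from a vertex to its children are independent, with laws depending only on the number of children. Each increment lies in $\{-1,0,1\}$ and has mean $0$ and variance $1/2$.
\end{proposition}
\begin{proof}
The weight is a product over the white vertices. This gives the independence and the branching property, and makes all the choices $\xi,\xi'$ independent and uniform. Now give an extra weight $z$ to each child of a given vertex. Then $S$ is replaced by the solution of $S_z=S_z^2+2\rho_\I\sqrt3\,z$, namely $1-2S_z=\sqrt{1-2z/3}$. The offspring generating function is $(1-2S_1)/(1-2S_z)=(3-2z)^{-1/2}$.
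\end{proof}

\section{Convergence of the height and label processes}\label{sec:process}

Let $(\Map_p,v^\star)$ have law $\Bol^\star(p)$. List the vertices of $F$ as $u_0,\dots,u_{N-1}$, in order of first visit along the contour of the mobile. This is the depth-first order of $F$, and $N=n(\Map_p)+2p-1$. Let $H^p_i$ be the generation of $u_i$, let $I^p_i\in\{1,\dots,2p\}$ be the index of its tree, and let $X^p_i=\ell(u_i)-\ell(u_0)$. For $s\in[0,1]$ and $i=\lfloor Ns\rfloor\wedge(N-1)$, set
\[
u(s)=u_i,\qquad H_{(p)}(s)=\frac3{4p}H^p_i,\qquad I_{(p)}(s)=\frac1{2p}I^p_i,\qquad X_{(p)}(s)=\sqrt{\frac3{2p}}\,X^p_i .
\]
Such step functions are tacitly interpolated linearly when we view them as random continuous functions. Let $b^p_j$ be the total label increment across the first $j$ blocks. Finally, let $\Delta-1$ be the largest number of generations between a vertex of $F$ and its last descendant in depth-first order.

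\subsection{The invariance principle}
We use the one-type case of \cite[Theorems~1 and~3]{Mi08}, rewritten by means of L\'evy's theorem.

\begin{theorem}[\cite{Mi08}]\label{thm:snake}
Consider an infinite i.i.d.\ sequence of critical Galton--Watson trees whose offspring law has variance $\sigma_0^2>0$ and an exponential moment. Give the roots label $0$. Suppose that, given the trees, the vectors of label increments from a vertex to its children are independent, with laws depending only on the number of children. Suppose that the increments are uniformly bounded and centered, each with variance $\Sigma^2>0$. Let $\mathsf H_i,\mathsf I_i,\mathsf X_i$ be the generation, tree index and label of the $i$-th vertex in depth-first order. Then, as $m\to\infty$,
\[
\Big(\frac{\mathsf H_{\lfloor ms\rfloor}}{m^{1/2}},\frac{\mathsf I_{\lfloor ms\rfloor}}{m^{1/2}},\frac{\mathsf X_{\lfloor ms\rfloor}}{m^{1/4}}\Big)_{s\ge0}
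\longrightarrow\Big(\frac2{\sigma_0}(B-\ul B),\,-\sigma_0\ul B,\,\Sigma\sqrt{\frac2{\sigma_0}}\,W\Big)
\]
in law, uniformly on compact sets. Here $\ul B$ is the running minimum of $B$. Given $B$, the process $W$ is centered Gaussian with covariance $\min_{[s,t]}(B-\ul B)$.
\end{theorem}

\begin{proposition}\label{prop:process}
We have the joint convergence in law, for the uniform topology,
\begin{equation}\label{eq:cv}
\Big(\frac{3N}{4p^2},\,H_{(p)},\,I_{(p)},\,X_{(p)},\,\frac{\Delta}{\sqrt p},\,\frac{\max_j|b^p_j|}p\Big)\longrightarrow(\cA,\,H,\,-\ul C,\,\Lambda,\,0,\,0).
\end{equation}
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:law} we may apply Theorem~\ref{thm:snake} with $\sigma_0^2=3$, $\Sigma^2=1/2$ and $m=4p^2/3$. Generations, tree indices and relative labels then have scales $4p/3$, $2p$ and $\sqrt{2p/3}$. Stop at the end of the $2p$-th tree. Since $B$ goes below $-1$ immediately after time $\cA$, we have $N/m\to\cA$ jointly with the three processes.

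The sequence $b^p$ is an independent simple random walk bridge of length $2p$, conditioned on its first step being $-1$. Hence $\sqrt{3/(2p)}\,b^p_{\lfloor2py\rfloor}$ converges to $\sqrt3\,b_y$. The label $X^p_i$ is the relative label of $u_i$ plus $b^p_{I^p_i-1}$, so $X_{(p)}\to\Lambda$.

In the infinite forest, the descendants of the $i$-th vertex form a Galton--Watson tree. Its last descendant is reached by passing to the last child until there is none. This takes at least $k$ generations with probability $(1-3^{-1/2})^k$. A union bound over $i\le p^3$ shows that $\Delta=O(\log p)$ with high probability.
\end{proof}

\subsection{An upper bound for distances}
For a white corner $c$ of the mobile, let $\iota(c)$ be the largest $i$ such that the contour has visited $u_i$ by the time it is at $c$. The function $\iota$ is nondecreasing. The first corner of $u_i$ has $\iota=i$. The last corner of $u_i$ has $\iota=j$, where $u_j$ is the last descendant of $u_i$. In general, $u_{\iota(c)}$ is either the vertex of $c$ or the last descendant of one of its children. Therefore
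\begin{equation}\label{eq:corner}
\text{the generations, and the labels, of $c$ and $u_{\iota(c)}$ differ by at most $\Delta$.}
\end{equation}
Put $D_{(p)}(s,t)=\sqrt{3/(2p)}\,d_{\Map_p}(u(s),u(t))$.

\begin{lemma}\label{lem:upper}
For all $s,t\in[0,1]$,
\[
D_{(p)}(s,t)\le d_{X_{(p)}}(s,t)+\sqrt{3/(2p)}\,(4\Delta+2).
\]
Moreover, every vertex of $F$ is within distance $4\Delta+2$ of its last descendant in $\Map_p$.
\end{lemma}
\begin{proof}
Let $c,c'$ be white corners, and let $k$ be the least label in the cyclic interval from $c$ to $c'$. The chains of successors from $c$ and $c'$ both reach the first corner after $c'$ with label $k-1$, or $v^\star$ if $k=1$. So the vertices of $c$ and $c'$ are within distance $\ell(c)+\ell(c')-2k+2$ in $G$, and hence in $\Map_p$. For the first claim, apply this to the first corners of $u(s)$ and $u(t)$, in both orders, and use \eqref{eq:corner}. For the second, apply it to the first corner of the last descendant and the last corner of the vertex. The function $\iota$ is constant between these two corners, so \eqref{eq:corner} gives the bound.
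\end{proof}

\section{Typical labels are distances}\label{sec:dist}

The goal of this section is the following result.

\begin{proposition}\label{prop:exact}
Let $(\Map_p,v^\star)$ have law $\Bol^\star(p)$, and let $u$ be a uniform inner vertex of $\Map_p$. With high probability, $d_{\Map_p}(u,v^\star)=\ell(u)$.
\end{proposition}

\subsection{Comparison of paths}
Let $u,v$ be inner vertices of a triangulation $M$ of a polygon. Let $\vec d(u,v)$ be the least cost of going from a dart at $u$ to a dart at $v$ by the moves of Section~\ref{sub:oneside}. Let $\mathring d(u,v)\in[0,\infty]$ be the least length of a path from $u$ to $v$ through inner vertices. All turns are allowed at inner vertices. Hence $\vec d$ satisfies the triangle inequality, and
\[
d_M\le\vec d\le\mathring d,\qquad \ell(u)=\vec d(u,v^\star).
\]
Note that $\mathring d$ is symmetric, whereas $\vec d$ need not be.

\begin{lemma}\label{lem:uncross}
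If $\vec d(u,v)=\vec d(v,u)=\mathring d(u,v)$, then this common value is $d_M(u,v)$.
\end{lemma}
\begin{proof}
Let $\gamma=(w_0,\dots,w_k)$ be a shortest path from $u$ to $v$ through inner vertices. For $i<j$ we have
\[
k=\vec d(u,v)\le i+\vec d(w_i,w_j)+(k-j),\qquad k=\vec d(v,u)\le(k-j)+\vec d(w_j,w_i)+i .
\]
So $\vec d(w_i,w_j)\ge|i-j|$ for all $i,j$, in either order.

Take a geodesic of $M$ from $u$ to $v$, and cut it at its visits to the vertices of $\gamma$. It suffices to show that a piece $\eta$ with endpoints $w_i\ne w_j$ has length at least $|i-j|$. If $\eta$ is a single edge, then $|i-j|\le\vec d(w_i,w_j)\le1$. Otherwise $\eta$ and the part of $\gamma$ between $w_i$ and $w_j$ form a simple cycle. The root face lies on one side of this cycle, and we orient the cycle so that this is its left side. With this orientation, all corners on the right of $\eta$ are inner, so $\eta$ can be followed by allowed moves. Its length is therefore at least $\vec d(w_i,w_j)$ or $\vec d(w_j,w_i)$, and both are at least $|i-j|$.
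\end{proof}

\subsection{Label records avoid the boundary}

\begin{lemma}\label{lem:record}
Let $U$ be uniform on $[0,1]$ and independent of $(B,\Lambda)$. Almost surely, $\Lambda_t>\ul\Lambda_{U,t}$ for every boundary time $t$.
\end{lemma}
\begin{proof}
Fix rationals $a\in(0,1)$ and $\eps>0$. With $m_z$ as in \eqref{eq:poisson}, define for $y\in[a,1]$
\[
Y_y=\sqrt3\,b_y-\min\Big\{\sqrt3\,b_a-\eps,\ \inf_{a<z\le y}\big(\sqrt3\,b_z-m_z\big)\Big\}.
\]
We claim that $\inf Y>0$ almost surely. The law of the increments of $b$ on $[a,1]$ is absolutely continuous with respect to Wiener measure, so we may take $b$ to be a Brownian motion. Let $\tau$ be the first time that $Y\le\delta$, where $0<\delta<\min(\eps,1)$. Before $\tau$, only the finitely many points with $m_z>\delta$ matter. The process $Y$ starts at $\eps$, moves like $\sqrt3\,b$, and jumps up to $m_z$ whenever $m_z>Y_{z-}$. Its generator is
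\[
\mathcal Lg(x)=\frac32g''(x)+\int_x^\infty\big(g(r)-g(x)\big)\,6r^{-3}\,dr,\qquad\text{and}\qquad \mathcal L\log(x)=-\frac3{2x^2}+\frac3{2x^2}=0 .
\]
Up to time $\tau\wedge1$ we have $\delta\le Y\le K$, where $K=\eps+2\sqrt3\max_y|b_y-b_a|+\max_zm_z$ is integrable. So $\log Y$, stopped at $\tau\wedge1$, is a martingale, and
\[
\log\eps\le\P(\tau\le1)\log\delta+\E[K].
\]
Letting $\delta\to0$ proves the claim.

Next, let $t_0$ be $0$ or the right end of an excursion interval of $H$, and let $x<\Lambda_{t_0}$. We show that almost surely, for all such $t_0$ and $x$,
\begin{equation}\label{eq:persist}
\Lambda_t>\min\{x,\ul\Lambda_{t_0,t}\}\qquad\text{for every boundary time }t\ge t_0 .
\end{equation}
We have $T_a\downarrow t_0$ as $a\downarrow-C_{t_0}$. So there are rationals $a>-C_{t_0}$ and $\eps>0$ with $\Lambda>x+\eps$ on $[t_0,T_a]$. This settles the case $t\le T_a$, and gives $x<\sqrt3\,b_a-\eps$. For a boundary time $t>T_a$ we have $y:=-C_t>a$, because almost surely no excursion has a rational index. The excursions with index in $(a,y)$ lie in $[t_0,t]$. Hence the two sides of \eqref{eq:persist} differ by at least $Y_{y-}>0$.

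Finally, let $t_0$ be the right end of the excursion interval containing $U$. For $r\in[0,H_U]$, let $t(r)$ be the first time from $U$ on at which $H=r$. Given $B$ and $U$, the process $r\mapsto\Lambda_{t(r)}-\Lambda_{t_0}$ is a Brownian motion started at $0$. Thus $\ul\Lambda_{U,t_0}<\Lambda_{t_0}$. Applying \eqref{eq:persist} with $x=\ul\Lambda_{U,t_0}$ proves the lemma for $t\ge U$. In particular $\ul\Lambda_{U,1}<\Lambda_1=\Lambda_0$. Applying \eqref{eq:persist} again, with $t_0=0$ and $x=\ul\Lambda_{U,1}$, proves it for $t<U$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:exact}}
By Skorokhod's theorem, assume that \eqref{eq:cv} holds almost surely. Let $U$ be an independent uniform variable, and consider the chain of successors from the first corner of $u(U)$ to $v^\star$. We claim that almost surely, for all large $p$, it visits no root of $F$.

Otherwise, along a subsequence, it visits a corner $c_p$ of a root with $\iota(c_p)/N\to t$. By \eqref{eq:corner} we have $H_t=0$. So $t$ is a boundary time, and $t\ne U$ because $H_U>0$. By the definition of successors, $c_p$ has the least label in the cyclic interval from the start of the chain to $c_p$. Using \eqref{eq:corner} again and passing to the limit, we get $\Lambda_t=\ul\Lambda_{U,t}$. This contradicts Lemma~\ref{lem:record}.

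The vertex set of $F$ and the set of inner vertices differ only by the $2p$ roots and $v^\star$, while $N$ is of order $p^2$. So we can couple $u(U)$ and $u$ to be equal with high probability. A chain from $u$ that avoids the roots is a path of length $\ell(u)$ through inner vertices of $\Map_p$. Hence, with high probability,
\[
\vec d(u,v^\star)=\mathring d(u,v^\star).
\]
Given $\Map_p$, the vertices $u$ and $v^\star$ are independent and uniform, so they are exchangeable. Therefore we also have $\vec d(v^\star,u)=\mathring d(u,v^\star)$ with high probability. Lemma~\ref{lem:uncross} gives $d_{\Map_p}(u,v^\star)=\vec d(u,v^\star)=\ell(u)$. \qed

\section{Convergence of type I triangulations of polygons}\label{sec:typeI}

\subsection{The marked triangulation}

\begin{proposition}\label{prop:marked}
Under $\Bol^\star(p)$, the space $\cM_p$ converges in law to $\BD_1^\star$ in the GHPU topology.
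\end{proposition}
\begin{proof}
We have $|D_{(p)}(s,t)-D_{(p)}(s',t')|\le D_{(p)}(s,s')+D_{(p)}(t,t')$. So Lemma~\ref{lem:upper} and Proposition~\ref{prop:process} show that $(D_{(p)})$ is tight. Every sequence of values of $p$ thus has a subsequence along which $D_{(p)}$ converges in law, jointly with \eqref{eq:cv}, to a continuous pseudo-metric $D'$. By Skorokhod's theorem we assume that these convergences are almost sure. It is enough to show that then $\cM_p\to\BD_1^\star$ almost surely.

\smallskip\noindent\emph{Step 1: $D'\le D^*$.}
Lemma~\ref{lem:upper} gives $D'\le d_\Lambda$, so we only need to check \eqref{eq:glue} for $D'$. Let $s<t$ with $C_s=C_t=\min_{[s,t]}C$. Then $H_s=H_t=\min_{[s,t]}H$. The local minima of Brownian motion are distinct. So, after splitting $[s,t]$ at most once, we may assume that $H>H_s$ on $(s,t)$.

Fix $r\in(s,t)$ and $0<\eps<H_r-H_s$. Let $u_i$ be the ancestor of $u(r)$ in generation $\lfloor\frac{4p}3(H_s+\eps)\rfloor$, and let $u_j$ be the last descendant of $u_i$. Any limit point $(s',t')$ of $(i/N,j/N)$ satisfies $s<s'<r<t'<t$ and $H_{s'}=H_{t'}=H_s+\eps$. By Lemma~\ref{lem:upper}, $D'(s',t')=0$. As $\eps\to0$ we have $(s',t')\to(s,t)$, so $D'(s,t)=0$.

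\smallskip\noindent\emph{Step 2: $D'=D^*$.}
Let $U,V$ be independent uniform variables, independent of everything else. With high probability, $u(U)$ and $u(V)$ coincide with two independent uniform inner vertices $u$ and $u'$. The triples $(\Map_p,u,u')$ and $(\Map_p,u,v^\star)$ have the same law. By Proposition~\ref{prop:exact}, with high probability $d_{\Map_p}(u,v^\star)=\ell(u)$, and $\ell(u_i)=X^p_i-\min X^p+1$ for all $i$. Passing to the limit and using \eqref{eq:reroot}, we get
\[
D'(U,V)\overset d=\Lambda_U-\min\Lambda\overset d=D^*(U,V).
\]
With Step 1, this forces $D'(U,V)=D^*(U,V)$ almost surely. By continuity, $D'=D^*$.

\smallskip\noindent\emph{Step 3: GHPU convergence.}
Relate $u(s)$ to $\pi(s)$ for each $s\in[0,1]$. Since $D_{(p)}\to D^*$ uniformly, Section~\ref{sub:GHPU} gives embeddings in which $u(s)$ and $\pi(s)$ are at distance $o(1)$, uniformly in $s$. Every point of $\Map_p$ is within two edges of some $u(s)$, so the Hausdorff distance tends to $0$. The measure of $\cM_p$ is within $O(1/p)$ in total variation of the image under $u(\cdot)$ of $3N/(4p^2)$ times Lebesgue measure. Since $3N/(4p^2)\to\cA$, the Prokhorov distance tends to $0$.

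It remains to compare the boundary curves. The $k$-th outer dart of $\Map_p$ is the $k$-th block $\sD$. If this is the $j$-th block overall, then $j=2k+b^p_j$, and the dart starts at the root of the $j$-th tree. So at any time $y_p$, the boundary curve of $\cM_p$ is within one edge of a root $u(t_p)$ with $I_{(p)}(t_p)=y_p+o(1)$. Pass to a subsequence along which $(y_p,t_p,T_{y_p})$ converges to some $(y,t,t')$. Then $C_t=\ul C_t=-y$ and $C_{t'}=\ul C_{t'}=-y$, so $D^*(t,t')=0$ by \eqref{eq:glue}. Hence $D^*(t_p,T_{y_p})\to0$ for every sequence $(y_p)$, and the uniform distance between the curves tends to $0$.
\end{proof}

\subsection{Removing the marked vertex}
Write $n=n(\Map_p)$, and let $\P^\star,\E^\star$ refer to $\Bol^\star(p)$. The law $\Bol_\I(p)$ conditioned on $n\ge1$ is the $\P^\star$-law of $\Map_p$ biased by $1/n$. The total mass $3(n+p)/(4p^2)$ converges to $\cA$ jointly with $\cM_p$.

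A critical Galton--Watson tree with finite positive offspring variance has more than $k$ vertices with probability at least $ck^{-1/2}$, for some $c>0$ and all $k\ge1$. Each of the $2p$ independent trees of $F$ has at most $n$ vertices. Hence $\P^\star(p^2/n\ge x)\le e^{-2c\sqrt x}$ for all $x>0$, and $p^2/n$ is uniformly integrable. For every bounded continuous function $\Phi$, Proposition~\ref{prop:marked} now gives
\[
\frac{\E^\star[\Phi(\cM_p)/n]}{\E^\star[1/n]}\longrightarrow\frac{\E[\Phi(\BD_1^\star)/\cA]}{\E[1/\cA]}=\E[\Phi(\BD_1)].
\]
The conditioning on $n\ge1$ is harmless. The triangulations with $n=0$ are counted by a Catalan number, so their total weight is at most $4^p$. By \eqref{eq:Z}, the others have total weight $\rho_\I\binom{2p-1}p3^p\,\E^\star[1/n]$, which is of order $12^pp^{-5/2}$. This proves Theorem~\ref{thm:main} for type I.

\section{Convergence of type II and III triangulations}\label{sec:types}

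\subsection{Coupling the three types}
Let $m_i$ be the mean number of inner vertices under $\Bol_i(2)$. The \emph{depth} of a triangulation of the $2$-gon is the largest distance from one of its vertices to the pair of boundary vertices.

\begin{lemma}\label{lem:core}
We have $m_\I=1$ and $m_\II=1/3$. The laws $\Bol_\I(2)$ and $\Bol_\II(2)$ can be coupled so that the type II map has depth at most that of the type I map. For $p\ge3$ and $i\in\{\I,\II\}$, replacing the edges of a sample of $\Bol_\III(p)$ by independent samples of $\Bol_i(2)$ gives a sample of $\Bol_i(p)$.
\end{lemma}
\begin{proof}
By \eqref{eq:RS}, $dx=\frac18(3R^{-4}-R^{-2})\,dR$. Integrate \eqref{eq:Z} over $1\le R\le\sqrt3$, using $Z_1(0)=0$ and $Z_2(0)=1$. At $x=\rho_\I$ this gives
\[
Z_1=\frac{2-\sqrt3}4,\qquad Z_1'=3,\qquad Z_2=\frac{3\sqrt3}4,\qquad Z_2'=27 .
\]
Hence $m_\I=\rho_\I Z_2'/Z_2=1$.

\smallskip\noindent\emph{Loops.}
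In a triangulation of a polygon with at least two sides, consider a loop that no other loop separates from the root face. The triangle on its outer side cannot have three loops as sides, since one of the other two would then enclose it. So the other two sides are distinct parallel edges that are not loops. Delete the loop, its contents and this triangle, and merge the two edges. Doing so for all such loops leaves a type II triangulation.

Conversely, the original map is recovered uniquely by replacing each edge with a \emph{chain}. A chain is a sequence of parallel edges in which each gap contains a triangle and a loop, the loop being attached at either endpoint and filled with a triangulation of the $1$-gon. Chains have total weight $L=(1-2Z_1)^{-1}=2/\sqrt3$. A chain sampled by weight has $2\rho_\I Z_1'L=1/3$ inner vertices on average.

A type II triangulation of the $2$-gon with $n$ inner vertices has $3n+1$ edges, so it receives total weight $L(\rho_\I L^3)^n=L\rho_\II^n$. Thus $\Bol_\I(2)$ is obtained from $\Bol_\II(2)$ by inserting independent chains. This preserves distances between the old vertices, which gives the coupling. It also shows that $\Bol_\II(2)$ has partition function $Z_2/L=9/8$, and that $m_\I=m_\II+(3m_\II+1)/3$. Hence $m_\II=1/3$.

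\smallskip\noindent\emph{Multiple edges.}
Let $p\ge3$. For distinct adjacent vertices $w,w'$ of a type $i$ triangulation of the $p$-gon, take the union of the edges joining them and of the $2$-gons that these edges bound away from the root face. The contours of the regions obtained from two different pairs share at most one vertex. So the regions are nested or have disjoint interiors. As we just saw, every loop lies inside one of them. Collapsing each maximal region to an edge therefore gives a type III triangulation of the $p$-gon. The inverse operation replaces its edges by arbitrary type $i$ triangulations of the $2$-gon.

A type III map with $n$ inner vertices has $3n+2p-3$ edges. It thus receives a total weight proportional to $(\rho_iW_i^3)^n$, where $W_\I=3\sqrt3/4$ and $W_\II=9/8$ are the partition functions of the $2$-gon. In both cases $\rho_iW_i^3=27/256=\rho_\III$. Given the type III map, the weight is a product over its edges, and the last claim follows.
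\end{proof}

\subsection{Comparison of the three types}
Sample $\Map_p^\III$ from $\Bol_\III(p)$. For each of its edges $e$, take an independent pair $(P_e^\I,P_e^\II)$ coupled as in Lemma~\ref{lem:core}. For $i\in\{\I,\II\}$, substituting the $P_e^i$ for the edges gives a sample $\Map_p^i$ of $\Bol_i(p)$. Let $\cM_p^\I,\cM_p^\II,\cM_p^\III$ be the rescaled spaces. Since $\cM_p^\I\to\BD_1$, the next result completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}
For $i\in\{\I,\II\}$, the GHPU distance between $\cM_p^i$ and $\cM_p^\III$ tends to $0$ in probability.
\end{proposition}
\begin{proof}
A path can enter or leave $P_e^i$ only through the two ends of $e$, and these are adjacent. So the vertex set $\mathcal V$ of $\Map_p^\III$ embeds isometrically in $\Map_p^i$. The two boundary curves visit the same vertices at the same times. It remains to bound the Hausdorff and Prokhorov distances.

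By the type I convergence, $\Map_p^\III$ has $O(p^2)$ edges in probability. Given $\Map_p^\III$, the numbers $n(P_e^i)$ are i.i.d.\ with finite mean. Hence $\max_en(P_e^\I)=o(p^2)$ in probability. Fix $\eps>0$. The measure of $\BD_1$ has full support. So the least mass of a ball of radius $\eps$ in $\cM_p^\I$ is bounded away from $0$ in probability. If some $P_e^\I$ had rescaled depth greater than $\eps$, it would contain such a ball, made of its inner vertices only. The mass of this ball would be at most $c_\I p^{-2}n(P_e^\I)$. Thus the largest depth of the $P_e^\I$ is $o(\sqrt p)$ in probability. By the coupling, the same holds for the $P_e^\II$. This bounds the Hausdorff distance.

Every subgraph of a simple planar graph has at most three times as many edges as vertices. By Hall's theorem, we can orient $\Map_p^\III$ so that all outdegrees are at most $3$. Choose the orientation as a function of $\Map_p^\III$. There are $3|\mathcal V|-p-3$ edges in all. So for each $A\subset\mathcal V$, the number of edges with tail in $A$ lies between $3|A|-p-3$ and $3|A|$.

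Move the inner vertices of each $P_e^i$ to the tail of $e$. This turns the counting measure of $\Map_p^i$ into a measure $\nu_i$ on $\mathcal V$, and it moves mass by a distance $o(\sqrt p)$ in probability. Partition $\mathcal V$, as a function of $\Map_p^\III$, into as few sets of diameter at most $\eps\sqrt p$ as possible. The number of sets is tight, because $\mathcal V$ embeds isometrically in $\Map_p^\I$. The weak law of large numbers, applied conditionally on $\Map_p^\III$, gives
\[
\sum_A\big|\nu_i(A)-(1+3m_i)|A|\big|=o(p^2)\qquad\text{in probability},
\]
where $A$ runs over the sets of the partition. By Lemma~\ref{lem:core}, $c_i(1+3m_i)=3=c_\III$ for both values of $i$. Since $\eps$ is arbitrary, the Prokhorov distance between the rescaled measures tends to $0$ in probability.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABA} L.~Addario-Berry and M.~Albenque, \emph{The scaling limit of random simple triangulations and random simple quadrangulations}, Ann. Probab. \textbf{45} (2017).
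\bibitem{ABW} L.~Addario-Berry and Y.~Wen, \emph{Joint convergence of random quadrangulations and their cores}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{53} (2017).
\bibitem{AHS} M.~Albenque, N.~Holden and X.~Sun, \emph{Scaling limit of triangulations of polygons}, Electron. J. Probab. \textbf{25} (2020); arXiv:1910.04946.
\bibitem{BF} O.~Bernardi and \'E.~Fusy, \emph{Bijections for planar maps with boundaries}, J. Combin. Theory Ser. A \textbf{158} (2018); arXiv:1510.05194.
\bibitem{BCFS} J.~Bettinelli, N.~Curien, L.~Fredes and A.~Sep\'ulveda, \emph{Scaling limit of random plane quadrangulations with a simple boundary, via restriction}, arXiv:2104.12716.
\bibitem{BM} J.~Bettinelli and G.~Miermont, \emph{Compact Brownian surfaces I. Brownian disks}, Probab. Theory Related Fields \textbf{167} (2017); arXiv:1507.08776.
\bibitem{BDG} J.~Bouttier, P.~Di~Francesco and E.~Guitter, \emph{Planar maps as labeled mobiles}, Electron. J. Combin. \textbf{11} (2004), R69.
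\bibitem{GM17} E.~Gwynne and J.~Miller, \emph{Scaling limit of the uniform infinite half-plane quadrangulation in the Gromov--Hausdorff--Prokhorov--uniform topology}, Electron. J. Probab. \textbf{22} (2017).
\bibitem{GM19} E.~Gwynne and J.~Miller, \emph{Convergence of the free Boltzmann quadrangulation with simple boundary to the Brownian disk}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{55} (2019).
\bibitem{HS} N.~Holden and X.~Sun, \emph{Convergence of uniform triangulations under the Cardy embedding}, Acta Math. \textbf{230} (2023).
\bibitem{Kr} M.~Krikun, \emph{Explicit enumeration of triangulations with multiple boundaries}, Electron. J. Combin. \textbf{14} (2007), R61.
\bibitem{LG} J.-F.~Le~Gall, \emph{Uniqueness and universality of the Brownian map}, Ann. Probab. \textbf{41} (2013).
\bibitem{LGW} J.-F.~Le~Gall and M.~Weill, \emph{Conditioned Brownian trees}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{42} (2006).
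\bibitem{Mi08} G.~Miermont, \emph{Invariance principles for spatial multitype Galton--Watson trees}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{44} (2008); arXiv:math/0610807.
\bibitem{Mi13} G.~Miermont, \emph{The Brownian map is the scaling limit of uniform random plane quadrangulations}, Acta Math. \textbf{210} (2013).
\bibitem{St} B.~Stufler, \emph{Non-bijective scaling limits and phase transitions of planar maps}, arXiv:2608.21063.
\bibitem{Tu} W.~T.~Tutte, \emph{A census of planar triangulations}, Canad. J. Math. \textbf{14} (1962).
\end{thebibliography}

\end{document}
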